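# Logarithmically suppressed entanglement at the infinite-randomness measurement transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimal-cut limit of a monitored circuit whose measurement probabilities are random in space and constant in time. At its critical point an interval of length $\ell$ has been predicted to carry entropy $S\sim\sqrt\ell$. For self-dual disorder of any fixed, sufficiently large strength, we prove that the entropy is instead of order $\sqrt\ell/\ln\ell$, and that it grows in time as $\ln t/\ln\ln t$. The activated scaling $\ln t\sim\sqrt\ell$ carries no such correction. We also prove that the mean tripartite mutual information of a ring diverges as $\sqrt L/\ln L$. Its growth with system size, previously seen in Clifford circuits and thought to be absent in percolation, therefore occurs in percolation too.

---

Repeated measurements drive a chaotic quantum circuit from volume-law to area-law entanglement [1,2]. Zabalo *et al.* [3] asked what becomes of this transition when the measurement probability is a frozen random function of position. Using Fisher's real-space renormalization group (RSRG) [4] and simulations, they argued for an infinite-randomness critical point with
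$$\ln t\sim\sqrt\ell,\qquad S(\ell)\sim\sqrt\ell,\qquad S(t)\sim\ln t .$$
For percolation with columnar disorder, the first relation goes back to Juhász and Iglói [5]. The same scaling picture has since been applied to quasiperiodic [6] and temporally random [7] circuits. Rigorous work on columnar percolation includes existence of a transition [8]. Without disorder, the critical minimal cut is known to be logarithmic [9].

Reference [3] also left a puzzle. The mean tripartite mutual information grew with system size in Clifford circuits but appeared constant in percolation, which suggested two universality classes. An analytic calculation was posed as an open problem.

Here we determine the order of these quantities in the percolation model, without replicas or an assumed renormalization flow. Both entropy laws acquire a logarithmic factor, and the tripartite mutual information diverges.

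*Model and entanglement probes*: Consider a brick-wall circuit of $q$-state spins, started in a product state. After each layer, spin $x$ is measured with probability
$$p_x=\frac{r_x^{\Delta}}{r_x^{\Delta}+(1-r_x)^{\Delta}},$$
where the $r_x$ are independent and uniform on $[0,1]$. This is a symmetrized form of the power-law profile of Ref. [3]. Its law is invariant under $p_x\to1-p_x$, so the model sits at the self-dual point. We write $v_x=\ln[(1-p_x)/p_x]$, so that $\mathbb P(v_x>u)=1/(1+e^{u/\Delta})$.

Let $S(A)$ be the least number of unmeasured bonds crossed by a cut separating the region $A$ from its complement at the final time. The cut consists of paths that pair up the endpoints of $A$ or join them to the initial time. In units of $\ln q$, this is the Hartley entropy of the Haar circuit [1], and it gives all Rényi entropies as $q\to\infty$ [10]. It bounds all Rényi entropies from above for any gates.

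We write $S(\ell)$ for the steady-state entropy of an interval, on the infinite chain or on a ring of length at least $2\ell$. We write $S(t)$ for the entropy of half of an infinite chain at time $t$. For the four quarters of a ring of length $L\in8\mathbb N$, in the steady state, set
$$\mathcal I_3=\sum_{i=1}^4S(Q_i)-S(Q_1Q_2)-S(Q_2Q_3)-S(Q_1Q_3).$$
An overline averages over the $p_x$ and the measurement locations. The notation $X\asymp a$ means that both $X/a$ and $a/X$ stay bounded in probability.

*Critical entanglement*: Our main result is the following.

**Theorem 1.** *There is a constant $\Delta_0$ such that, for every fixed $\Delta\ge\Delta_0$,*
$$S(\ell)\asymp\frac{\sqrt\ell}{\ln\ell},\qquad \overline{S(\ell)}\asymp\frac{\sqrt\ell}{\ln\ell},\qquad S(t)\asymp\frac{\ln t}{\ln\ln t}.$$

*Origin of the logarithm*: The proof first constructs a potential $V(x)$ from exact crossing probabilities and shows that it is asymptotically Brownian. A rise of $V$ by $h$ is a barrier, which a cut can cross for free about once in a time $e^h$. A fall by $h$ lets the cut move for free through a time $e^h$. This reproduces the RSRG time scale $\ln t\sim\sqrt\ell$.

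The entropy, however, counts bonds. By paying for one bond in a rarely measured column, a cut can lower a barrier by an amount of order $\ln\ell$. Such a column helps only if the cut crosses it once. A column that supports free motion in time is crossed repeatedly and is useless for this purpose.

The main work is to show that the useful columns outnumber $\sqrt\ell$ by a power of $\ell$, and that their gains add. The counting is a weak form of Fisher's observation that cluster moments grow faster than barrier heights [4]. A sprinkling argument shows that no strategy gains more than order $\ln\ell$ per bond.

*Tripartite mutual information*: The same estimates determine the order of $\overline{\mathcal I_3}$.

**Theorem 2.** *For every fixed $\Delta\ge\Delta_0$ there is $c>0$ such that, for large $L$,*
$$\mathbb P\!\left(\mathcal I_3\le-c\,\frac{\sqrt L}{\ln L}\right)\ge c,\qquad\text{and}\qquad -\overline{\mathcal I_3}\asymp\frac{\sqrt L}{\ln L}.$$

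With probability bounded below, all four quarters are barriers of nearly equal cost, and the ring behaves as a volume-law state.

*Discussion*: At an infinite-randomness point, the entropy need not be proportional to the logarithm of the relaxation time. Moreover, growth of $\overline{\mathcal I_3}$ does not by itself separate Clifford circuits from percolation. The local exponent of $\sqrt L/\ln L$ is $1/2-1/\ln L$, about $0.3$ near $L=10^2$. The unconstrained Clifford fit in Ref. [3] gave $0.33$, though this agreement is only suggestive.

The results are asymptotic, and we do not obtain sharp amplitudes or a practical value of $\Delta_0$. Weak disorder and the particular distribution simulated in Ref. [3] are not covered. Neither is the von Neumann transition at finite $q$. Whether the logarithm survives there remains open.

## References

[1] B. Skinner, J. Ruhman, and A. Nahum, Phys. Rev. X **9**, 031009 (2019).

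[2] Y. Li, X. Chen, and M. P. A. Fisher, Phys. Rev. B **100**, 134306 (2019).

[3] A. Zabalo *et al.*, Phys. Rev. B **107**, L220204 (2023); arXiv:2205.14002.

[4] D. S. Fisher, Phys. Rev. B **51**, 6411 (1995).

[5] R. Juhász and F. Iglói, Phys. Rev. E **66**, 056113 (2002).

[6] G. Shkolnik *et al.*, arXiv:2308.03844.

[7] G. Shkolnik *et al.*, arXiv:2411.03442.

[8] M. R. Hilário, M. Sá, R. Sanchis, and A. Teixeira, arXiv:1912.03320.

[9] J. T. Chayes, L. Chayes, and R. Durrett, J. Stat. Phys. **45**, 933 (1986).

[10] Y. Bao, S. Choi, and E. Altman, Phys. Rev. B **101**, 104301 (2020); C.-M. Jian, Y.-Z. You, R. Vasseur, and A. W. W. Ludwig, *ibid.*, 104302.

[11] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).

[12] J. Neveu and J. Pitman, Séminaire de Probabilités **23**, 239 (1989).

[13] M. Aizenman, J. T. Chayes, L. Chayes, J. Fröhlich, and L. Russo, Commun. Math. Phys. **92**, 19 (1983).

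[14] J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[15] P. Hayden, M. Headrick, and A. Maloney, Phys. Rev. D **87**, 046003 (2013).

---

# Supplemental Material

## S1. Crossing times

Color $(x,t)\in\mathbb Z^2$ black if $x+t$ is even and white otherwise, with $t$ measured back from the final time. Column $x$ lies between lines $x-1$ and $x$. Each of its unit cells contains the black diagonal with probability $p_x$ (a measurement), and otherwise the white diagonal. A cut runs on black sites and pays one unit for each absent diagonal it uses. A *black path* pays nothing.

For a strip $I=[a,b]$, let $F_I(T)$ be the probability of a horizontal black crossing of the box $I\times[0,T]$, and put $f_I(\tau)=-\ln F_I(e^\tau)$. Such a crossing exists exactly when there is no vertical white crossing. Clusters of the box that contain a vertical crossing are called *spanning*. They alternate in color.

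We use the FKG and BK inequalities and lowest-crossing explorations in their standard forms [11]. Lengths are rounded to integers, with suitable parity, without comment. In Secs. S1 and S2 the $p_x$ are fixed and $c,C$ are absolute constants.

Let $e^{\tau_k(I)}$ be the largest odd height at which there are at least $k$ white spanning clusters with probability at least $1/2$. Set $\tau_k=0$ if there is no such height. A star denotes exchange of colors. Define
$$\alpha=\tau_1,\qquad W(I)=\sum_k\big[\tau_k(I)-\tau_k^*(I)\big].$$
Both $\alpha$ and $\alpha^*$ increase with $I$. Alternation gives $\tau_{k+1}\le\tau_k^*$ and $\tau^*_{k+1}\le\tau_k$, so $-\alpha^*\le W\le\alpha$. Reflecting a box of odd height exchanges the sublattices, so $W$ changes sign under $p_x\to1-p_x$.

Work inside a strip $J$ of $n$ columns, and put
$$\Lambda=\sum_{x\in J}(|v_x|+10),\qquad E=300\ln\Lambda .$$
A prescribed crossing has probability at least $e^{-\Lambda}$, and $\alpha,\alpha^*\le\Lambda$.

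**Lemma 1.**

(a) *At height $T$, the probability of at least $k$ white spanning clusters lies between $1-CTe^{-\tau_k}$ and $2^{1-cTe^{-\tau_k}}$. In particular, $F_I(T)\le CTe^{-\alpha}$.*

(b) *$F_I(mT)\ge c\min\{1,mF_I(T)\}$.*

(c) *If $C\Lambda e^{\alpha^*}\le T\le e^\alpha$, then $F_I(T)\ge cTe^{-\alpha}$.*

*Proof.* Disjoint time slabs are independent, and $k$ spanning clusters in a box force at least $k$ in each slab. This gives (a) and (b). For (c), a box of height $e^\alpha+2$ is crossed with probability at least $1/2$. By the starred form of (a), the probability that it contains a black path spanning $T/3$ rows is at most $1/4$. Otherwise the crossing lies in one of $Ce^\alpha/T$ overlapping boxes of height $T$. ∎

**Lemma 2.** *In a box of even height $T$ and width less than $\Lambda$, suppose that each of the black sites $(x,0)$, $(y,0)$ is joined to row $T$ with probability at least $u$. Then $(x,0)$ is joined to $(y,T)$ with probability at least $(u/\Lambda)^4F_{[x,y]}(T)$.*

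*Proof.* For even $D\le T$, the site $(y,0)$ is joined to some fixed site of row $D/2$, within the intervening rows, with probability at least $u/\Lambda$. By reflection, it is joined to $(y,D)$ within rows $[0,D]$ with probability at least $(u/\Lambda)^2$. The same holds for $x$.

Take $x<y$. Condition on the crossing of $[x,y]\times[0,T]$ closest to row $0$, and let $(y,t)$ be its end. Resample the explored region and ask for a path from $(y,t)$ to $(y,T)$ within rows $[t,T]$. This path can leave the explored region for the last time only from the crossing or from line $x$. Its remainder uses unexplored edges. Thus, in the original configuration, line $x$ is joined to $(y,T)$ with probability at least $(u/\Lambda)^2F_{[x,y]}(T)$.

Now condition on the path from $(y,T)$ to line $x$ closest to row $T$. Extend its end to $(x,0)$ in the same way. ∎

## S2. An additive potential

*Wire* the strip by adding a column with $p=1$ on each side. Number the black spanning clusters so that cluster $i$ has $i$ white spanning clusters on its left. Call $x$ a *foot* of cluster $i$ at height $T$ if $(x,0)$ belongs to it with probability at least $\Lambda^{-5}$.

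**Lemma 3.** *Suppose there are at most $k+j$ white spanning clusters at height $T$, and at least $k$ at height $3T$, each except with probability $\Lambda^{-100}$. If $x$ and $y$ are feet at height $T$ of clusters $i$ and $i'>i+j$, then the strip between them has $\alpha\ge\ln T-1$.*

*Proof.* Stack three independent boxes of height $T$. Ask that $(x,T)$ lie in cluster $i$ of the first, and be joined to $(y,2T)$ in the second. Ask that $(y,2T)$ lie in cluster $i'$ of the third, and that this box have at most $k+j$ white spanning clusters. By Lemma 2 the probability is at least $\frac12\Lambda^{-34}F_{[x,y]}(T)$.

The resulting black vertical crossing has at most $i$ white spanning clusters on its left and at most $k+j-i'$ on its right. The total is less than $k$. Hence $F_{[x,y]}(T)<1/2$. ∎

**Proposition 1.** *Let $N=n/m\ge1$. Suppose $\alpha,\alpha^*\le\gamma$ on every substrip of at most $m$ columns, and $\gamma\ge(NE)^2$. Then, for all substrips of $J$:*

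(i) *$f_I(\tau)\le5N(\alpha(I)-\tau)_++CN^2E$ for $\tau\ge4\gamma$;*

(ii) *$|W(I_1\cup I_2)-W(I_1)-W(I_2)|\le C\gamma$ for adjacent $I_1,I_2$;*

(iii) *$|\alpha(I)-\max_{I'\subset I}W(I')|\le C\gamma$, and likewise for $\alpha^*$ and $-W$.*

*Without these hypotheses,* (iv) *$|W(J)-\sum_{x\in J}v_x|\le Cn^2E$.*

*Proof.* Write $k(\tau)=\#\{k:\tau_k>\tau\}\le n+1$.

*Step 1: $k(3\gamma)\le5N$.* Assume $k(3\gamma)\ge1$ and divide $[2\gamma,3\gamma]$ into intervals of length $2E$. On one of them, $[\tau-E,\tau+E]$, the values $k=k(\tau+E)$ and $k+j=k(\tau-E)$ satisfy $j\le k/(30N^2)$.

Choose feet of clusters $0,\,j+1,\,2(j+1),\dots$ at height $e^\tau$. By Lemma 3 they are more than $m$ columns apart. Thus $k\le(j+1)(N+3)$, which gives $k\le5N$.

*Step 2: if at most $K\ge1$ thresholds exceed $\tau_0\ge0$, then*
$$f_I(\tau)=\sum_k(\tau_k-\tau)_++O(K^2E)\qquad(\tau\ge\tau_0+CKE).\tag{S1}$$

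Call a level *regular* if it is at distance at least $E$ from every threshold. Let $[\tau',\tau'']$ consist of regular levels, with $k\ge1$ thresholds above it. Put $T_0=e^{\tau'-E/2}$ and $T_1=e^{\tau''+E/2}$. By Lemma 1(a), at any height between $T_0$ and $3T_1$ there are exactly $k$ white spanning clusters, except with probability $\Lambda^{-140}$.

At height $T_0$, let $l_i\le r_i$ be the extreme sites of cluster $i$ on row $0$. By a union bound, we can fix a realizable list $l_0\le r_0<l_1\le\dots\le r_k$ in which each consecutive pair occurs, in its position, with probability at least $\Lambda^{-4}$.

When the counts at $T_0$ and $T_1$ agree, every spanning cluster of the short box extends to the tall one. So $l_i$ and $r_i$ are feet of cluster $i$ at height $T_1$. Lemma 3 gives $\alpha([r_{i-1},l_i])\ge\ln T_1-1$.

At height $T_0$, the strip $[l_i,r_i]$ has a black crossing with probability at least $\Lambda^{-4}$. The strip $[r_{i-1}+1,l_i-1]$ has a white crossing with at least that probability, since its two end sites lie in the intervening white spanning cluster.

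Let $G_i$ be the latter strip together with whichever of its two adjacent columns have $p\le1/2$. A white crossing extends across such a column with probability at least $1/2$. A black crossing extends in the same way across a column with $p>1/2$. Therefore
$$\alpha^*(G_i)\le\ln T_0+5\ln\Lambda,\qquad\alpha(G_i)\ge\tau''.\tag{S2}$$

For $\tau\in[\tau',\tau'']$, stack $2k+1$ slabs of height $e^\tau/(2k+1)$. In each, use Lemma 2 to pass from one point of the list to the next. With Lemma 1(c), this gives
$$f_I(\tau)\le\sum_i(\alpha(G_i)-\tau)+CkE .$$
The $G_i$ are disjoint, so Lemma 1(a) gives $f_I(\tau)\ge\sum_i(\alpha(G_i)-\tau)-Ck$ for every $\tau$.

Up to an error $CkE$, the function $f_I$ thus falls with slope $k$ across the regular range, and no faster afterwards. It is monotone, and it is bounded by a constant for $\tau\ge\alpha+1$. The irregular levels have total length $O(KE)$. Adding up the ranges proves (S1).

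*Step 3: (i), (ii) and (iv).* Steps 1 and 2 give (i). Since $W=\int_0^\infty(k-k^*)\,d\tau$ and $|k-k^*|\le1$, Eq. (S1) also gives
$$W=f(\tau)-f^*(\tau)+O(\tau+K^2E).\tag{S3}$$
Independence gives $F_{I_1\cup I_2}(T)\le F_{I_1}(T)F_{I_2}(T)$. Choosing the likeliest endpoint of each crossing, and translating in time, gives $F_{I_1\cup I_2}(2T)\ge cT^{-2}F_{I_1}(T)F_{I_2}(T)$. Taking $T=e^{4\gamma}$ and using (S1) and (S3) proves (ii).

For (iv), take $\tau_0=0$, $K=n+1$ and $\tau=CnE$. A crossing needs an edge in every column, so $\prod p_x\le F_J(T)\le\prod(Tp_x)$, and similarly for white. Now apply (S3).

*Step 4: (iii).* We already know that $W(I')\le\alpha(I)$. Assume $\alpha(I)>C\gamma$, and choose a regular level $\bar\tau$ within $CNE$ below $\alpha(I)$. By (S2), there is a substrip $[a,b]$ with $\alpha\ge\bar\tau\ge\alpha^*$.

Suppose that $k^*\ge k\ge1$ for this strip at some level $\tau\ge4\gamma$ that is regular for both colors. In the unwired box of height $T_0=e^{\tau-E/2}$, an outermost spanning cluster is then black with high probability. Say it is the leftmost, with probability at least $1/3$. This cluster touches line $a$. Its rightmost site on row $0$ takes some value $r$ with probability at least $\Lambda^{-2}$.

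With white wires, $r+1$ is a foot of the white cluster numbered $1$. Lemma 3 with colors exchanged gives $\alpha^*([a,r+1])>\gamma$, so $r-a\ge m$.

With black wires, $(r,0)$ is joined to every row with probability at least $\Lambda^{-2}$. Two applications of Lemma 2 give $F_{[a,b]}(2T)\ge\Lambda^{-26}F_{[r,b]}(T)$ for $T\ge T_0$. Since $\alpha([a,b])\ge\tau+E$, it follows that $\alpha([r,b])\ge\alpha([a,b])-E$.

We can therefore remove at least $m$ columns while losing at most $E$. After at most $N$ removals we reach a strip $I'$ with $\alpha(I')\ge\bar\tau-NE$ and $\alpha^*(I')\le\bar\tau$. In it, $k-k^*=1$ at all levels of $[4\gamma,\alpha(I')]$ that are regular for both colors. Integrating gives $W(I')\ge\alpha(I)-C\gamma$. ∎

## S3. Brownian limit

Now the $p_x$ are random. We write *w.o.p.* when the failure probability is smaller than every power of $n$. For a function $g$, let $\operatorname{up}_Ig$ and $\operatorname{down}_Ig$ be its largest rise and largest fall within $I$, read from left to right. Put $V(x)=W([0,x])$, which depends only on columns up to $x$.

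**Proposition 2.** *For large $\Delta$ there is $\sigma\in[\Delta,2\Delta]$ with the following property. W.o.p., for all $I=[x,y]\subset[0,n]$, the numbers $W(I),\alpha(I),\alpha^*(I)$ are within $n^{0.46}$ of*
$$V(y)-V(x),\qquad\operatorname{up}_IV,\qquad\operatorname{down}_IV ,$$
*respectively. There is a coupling with a Brownian motion $B$ of variance $\sigma^2$ per unit length for which the same holds with $B$ in place of $V$, with error $e_0=n^{1/2-\kappa}$, where $\kappa=0.003$.*

*Proof.* Suppose that $\alpha,\alpha^*\le\Delta n^a$ on $[0,n]$ w.o.p., uniformly in $\Delta\ge1$, for some $a>1/2$. This is true for $a=1.1$, because $\alpha,\alpha^*\le\Lambda$. Proposition 1 then applies with $m=n^{0.9}$ and $\gamma=\Delta n^{0.9a}$.

Divide $[0,n]$ into $n^{0.02}$ blocks. Their values of $W$ are independent and symmetric, and are at most $\Delta n^{0.98a}$ in size w.o.p. Hoeffding's inequality and (ii) give, for any $\eta>0$,
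$$\max|V|\le\Delta n^{0.98a+0.01+\eta}+C\Delta n^{0.9a+0.02}\quad\text{w.o.p.}$$
By (iii), we may multiply $a-1/2$ by $0.99$. Iterating, the assumption holds for every $a>1/2$. The choice $a=0.505$ proves the first assertion.

Let $s_n=\|V(n)\|_2/(\Delta\sqrt n)$. Approximate additivity and independence give $|s_{2n}-s_n|\le Cn^{-0.04}$, uniformly in $\Delta$. The exceptional events are controlled by $|W|\le\Lambda$. Hence $s_n$ converges along powers of two, uniformly in $\Delta$, to a limit that we call $\sigma/\Delta$. At fixed $n$, part (iv) gives $s_n\to\|v_x/\Delta\|_2=\pi/\sqrt3$ as $\Delta\to\infty$. This locates $\sigma$.

Finally, take blocks whose length is a power of two near $n^{0.98}$. Truncate their $W$ values symmetrically at $n^{0.49+\eta}$, and embed the resulting walk in $B$ by Skorokhod's construction. The embedding times have exponential tails on the scale $n^{0.98+2\eta}$. Their partial sums therefore deviate from the block positions by at most $n^{0.99+3\eta}$ w.o.p. The modulus of continuity of $B$ gives an error at most $n^{0.495+2\eta}$. The additivity errors and the fluctuations within blocks are smaller. ∎

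## S4. Paying in rarely measured columns

Fix absolute constants in the following order. A small $\epsilon\le10^{-3}$ is chosen in Sec. S5, and $A=A(\epsilon)$ is chosen in Lemma 5. Then take $\Delta_0$ so large that Proposition 2 holds and $\epsilon\Delta_0\ge4(A+6)$. From now on, $c$ and $C$ may depend on $\Delta$.

Call line $x$ a *record relative to $a$* if
$$\alpha([y,x])\ge\alpha^*([y-1,x])+10\ln n\tag{S4}$$
for every $y\in(a,x]$ with $\alpha^*([y-1,x])\ge A\ln n$. It is then also a record relative to any line between $a$ and $x$. If, in addition, $v_{x+1}\ge\epsilon\Delta\ln n$, call $x+1$ a *toll column*.

For a set $O$ of black sites on line $a$, write $O\leftrightarrow x$ for a black connection to line $x$ inside $[a,x]$.

**Lemma 4.** *Assume $\Lambda\le n^2$. Let $x_1+1<\dots<x_k+1\le b$ be toll columns relative to $a$. Let $O$ be a single site, or a time window of height at most $e^{n^2}$ with $\mathbb P(O\leftrightarrow x_1)\le1/2$. Then $O$ is joined to line $b$ by a path that crosses each of these columns once, and is black elsewhere, with probability at least*
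$$n^{k\epsilon\Delta/2}\,\mathbb P(O\leftrightarrow b).$$

*Proof.* We discard black paths in any substrip $I$ that span more than $n^5e^{\alpha^*(I)}$ rows. By Lemma 1(a), their total contribution to the sums below is at most $e^{-n^4}$. The connection probabilities being compared are at least $e^{-n^2}$, so this changes only constants.

*Step 1: few contacts with a record line.* Let $x$ be a record, and put $D_0=3n^{A+5}$. For $D\ge D_0$, let $y(D)\ge a$ be the leftmost line with $3n^5e^{\alpha^*([y,x])}\le D$.

Two sites of line $x$ at distance $D$ can be joined in $[a,x]$ only if $y(D)>a$. They must then reach line $y(D)$ by disjoint paths. Let $\theta_D$ be the probability that a given site of line $x$ reaches line $y(D)$ within $[y(D),x]$, and put
$$\Sigma=D_0+\sum_{D\ge D_0,\ y(D)>a}\theta_D .$$

For a source on any line $a'\in[a,x]$, let $Z$ count the sites of line $x$ joined to it in $[a',x]$. If two such sites at distance $D\ge D_0$ are joined to each other, then one reaches the source and, disjointly, the other reaches line $y(D)$. If they are not joined to each other, they reach the source disjointly. The BK inequality gives
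$$\mathbb EZ^2\le(\mathbb EZ)^2+C\Sigma\,\mathbb EZ,$$
and the first term is absent for a single-site source. By Cauchy–Schwarz,
$$\mathbb EZ\le C\Sigma\,\mathbb P(Z>0)\tag{S5}$$
for a single site, and for any source with $\mathbb P(Z>0)\le1/2$.

Apply this to a window of height $T=ce^{\alpha([y,x])}$ on line $y=y(D)$. By (S4), $T$ far exceeds the extent of any retained path. Hence $\mathbb P(Z>0)\le1/2$ and $\mathbb EZ\ge cT\theta_D$. Using (S4) again,
$$\theta_D\le C\Sigma e^{-\alpha([y,x])}\le C\Sigma/(n^5D).$$
The sum extends only to $D\le3n^5e^{n^2}$. Thus $\Sigma\le D_0+C\Sigma n^{-3}$, so $\Sigma\le2D_0$. It also follows that
$$\sum_DD\,\mathbb P(\text{two given sites at distance }D\text{ are joined in }[a,x])\le CD_0^2 .\tag{S6}$$

*Step 2: recrossing a toll column does not help.* Put $p=p_{x+1}\le n^{-\epsilon\Delta}$. Let $\theta$ and $\tilde\theta$ be the probabilities that a given site $z$ of line $x+1$ reaches line $b$ within $[x+1,b]$ and within $[a,b]$, respectively.

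Condition on the cluster of $z$ in $[x+1,b]$, and suppose it misses line $b$. Consider the segment of line $x+1$ between its extreme sites. By planarity, a path from $z$ to line $b$ must leave this segment for the last time by crossing the toll column. It then returns to line $x+1$ beyond an end of the segment, and afterwards avoids the explored cluster.

By BK and (S6), $\tilde\theta\le\theta+Cp^2D_0^2\,\tilde\theta$. Therefore $\tilde\theta\le2\theta$.

*Step 3.* Split a black path from $O$ at its first edge in the toll column $x+1=x_1+1$. The BK inequality and (S5) give
$$\mathbb P(O\leftrightarrow b)\le2p\,\tilde\theta\,\mathbb EZ\le n^{A+6}p\;\mathbb P(O\leftrightarrow x)\,\theta .$$
Repeat for $\theta$ at the next toll column, now with a single-site source, and continue. This leaves a product of connection probabilities in the disjoint strips between toll columns, multiplied by at most $n^{-k\epsilon\Delta/2}$. By independence, that product is a lower bound on the probability of the paying path. ∎

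**Lemma 5.** *W.o.p., the following holds for all $a\le a'<b$ in $[0,n]$. If $\max_{[a,x]}V$ increases by $h\ge n^{0.49}$ as $x$ goes from $a'$ to $b$, then $(a',b]$ contains at least $hn^{-9\epsilon}$ toll columns relative to $a$.*

*Proof.* *Step 1: the probability of a record.* Let $L_j=M^j$ with $M\ge400$, and put $u_j=\sigma\sqrt{L_j}$. Call $[-L_{j+1},-L_j]$ block $j$.

Require the function $y\mapsto W([y,-L_j])$ on block $j$ to stay in $[-u_j,4u_{j+1}]$, and to be at least $3u_{j+1}$ at $y=-L_{j+1}$. These events are independent. By Proposition 2, each has probability at least $c_1M^{-1/2}$ for large $j$, with $c_1$ absolute.

At stage $j$, also require the first estimates of Proposition 2 on $[-L_{j+1},0]$. They fail with probability at most $L_j^{-10}$. Start at a large fixed $j_0$, with $\alpha,\alpha^*\le6u_{j_0}$ on $[-L_{j_0},0]$. The probability $P_j$ of success through stage $j$ obeys
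$$P_j\ge c_1M^{-1/2}P_{j-1}-L_j^{-10}.$$
Choosing $M=M(\epsilon)$ large, and then $j_0$, gives $P_j\ge cL_j^{-1/2-\epsilon}$.

On this event, induction gives $\alpha,\alpha^*\le6u_j$ on $[-L_j,0]$. It also gives $W([y,0])\ge u_j$ throughout block $j>j_0$.

Let $y-1$ lie in block $j\ge j_0+2$, and consider the largest fall of the potential in $[y-1,0]$. If it starts in block $j$ or $j-1$, the subsequent rise to line $0$ exceeds it by at least $u_{j-1}$, up to negligible errors. Otherwise the fall is at most $6u_{j-1}$, while the total rise is about $u_j$ or more. In both cases
$$\alpha([y,0])-\alpha^*([y-1,0])\ge u_{j-1}/2\ge\alpha^*([y-1,0])/(12M).$$
This implies (S4) with $A=120M$. For the remaining, boundedly many $y$, the condition is vacuous when $n$ is large.

*Step 2: one block.* Put $m=n^{0.95}$. Let $Y$ count the $x\in[m/2,m]$ for which $x+1$ is a toll column relative to $0$ and
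$$W([0,x])\ge c\sqrt m,\qquad\alpha([0,x])\ge\alpha^*([0,x])+c\sqrt m .\tag{S7}$$
Column $x+1$ is independent of the conditions on its left. Step 1 therefore gives $\mathbb EY\ge c\sqrt m\,n^{-2\epsilon}$.

A given site is joined across the block with probability at least $ce^{-\alpha}$. Lemma 4 thus implies $Y\le\alpha([0,m+1])+C$, which is at most $\sqrt m\,n^\epsilon$ w.o.p. Consequently the block is *good*, meaning $Y\ge\sqrt m\,n^{-3\epsilon}$, with probability at least $n^{-4\epsilon}$.

*Step 3: many blocks.* Start a block at the first line $z\ge a'$ where $V$ equals its running maximum from $a$. Start the next block at the first such line beyond the end of the previous block, and so on. These are stopping times, so the blocks are independent copies of the one in Step 2.

W.o.p. the running maximum increases by at most $\sqrt m\,n^\epsilon$ between successive starts. A Chernoff bound, with a union bound over the endpoints, gives at least $hn^{-9\epsilon}$ counted lines.

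It remains to check (S4) at a counted line $x$, for $y\le z$. If the largest fall in $[y-1,x]$ starts inside the block, use the second inequality in (S7). If it starts earlier, it starts no higher than $V(z)$, and we use the first. Either way the margin is at least $c\sqrt m-Cn^{0.46}\gg\ln n$. ∎

## S5. Construction of a cheap cut

An *up-slope* of $B$ is an interval with its minimum at the left end and its maximum at the right end. Its height $H$ is their difference. Down-slopes are defined symmetrically.

We use two classical facts [12].

- For each $s$, the line splits into alternating slopes of height at least $s$, with internal reversals smaller than $s$. These *$s$-slopes* form a renewal sequence. Their excess heights $H-s$ are exponential with mean $s$, and their lengths have exponential tails on the scale $s^2/\sigma^2$.
- The maximum gained by $B$ before its first fall of size $s$ is exponential with mean $s$.

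Put $e_1=n^{1/2-\kappa/10}$.

**Lemma 6.** *W.o.p., the following holds for every down-slope $K\subset[0,n]$ and every $d\ge e_1$ with $\operatorname{up}_KB\le d\le\operatorname{down}_KB$. A given black site on either side of $K$ is joined to the other side, inside $K$ and within $e^{d-2e_0}$ rows, with probability at least $e^{-e_1}$.*

*Proof.* Put $N_1=n^{\kappa/3}$ and $\gamma_1=n^{1/2-\kappa/8}$. W.o.p., Proposition 1 applies with these parameters, and $B$ oscillates by less than $\gamma_1$ over any $n/N_1$ columns.

Let $K_1$ be the initial part of $K$ up to its first fall by $d_1=5\gamma_1$. Let $K_{j+1}$ be the longest initial part with no rise above $d_j$, and put $d_{j+1}=\min\{d,\operatorname{down}_{K_{j+1}}B\}$. The path never returns to its initial value in $K$. So every step but the last adds a rise of at least $d_1$, and we reach $K$ in at most $N_1+2$ steps.

Set $T_j=e^{d_j-2e_0}$. The box $K_j\times[0,T_j]$ has a vertical black crossing with probability at least $1/2$. By Proposition 1(i), the box $K_{j+1}\times[0,T_j]$ has a horizontal one with probability at least $e^{-CN_1e_0}$. Prescribing the likeliest start of the first horizontal crossing costs a further factor $T_1$.

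These crossings intersect in turn. The FKG inequality gives probability at least $\exp(-5\gamma_1-CN_1^2e_0)\ge e^{-e_1}$. Time translation and the mirror-image argument finish the proof. ∎

For a strip $I$ of $L$ columns, let $U_s$ be the sum of $H-s$ over the upward $s$-slopes that meet it. The renewal description gives $\|U_s\|_2\le C(L/s+s)$.

**Proposition 3.** *Let $\sigma\sqrt L/\ln L\le s\le\sigma\sqrt L$. Except with probability $O(L^{-10})$, the box $I\times[0,e^{2s}]$ has a horizontal crossing of cost at most $C(U_s+s)/\ln L$.*

*Proof.* Work in a window of $n=L\ln^3L$ columns centered on $I$. W.o.p. it contains all the slopes needed. Put
$$\delta=\kappa/100,\qquad\gamma=n^{1/2-\delta},\qquad N=n^{3\delta}.$$
W.o.p. there are at most $N$ disjoint intervals on which $B$ oscillates by $\gamma/2$.

*Step 1: a tree of barriers.* Split an up-slope $G$ at its largest fall $K$, of size $d$. This gives up-slopes $G_1,G_2$ with heights $H_i\ge d$ and
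$$H-d=(H_1-d)+(H_2-d).\tag{S8}$$
Starting from the upward $s$-slopes, split repeatedly until every remaining fall is below a level $\gamma'\in[\gamma,2\gamma]$. By pigeonhole, we can choose $\gamma'$ so that the resulting *leaves* have no fall above $\gamma'-c\gamma/N$. For a leaf, set $d=\gamma'$. There are $O(N)$ nodes.

Assign each node a *relief* $R$, the amount by which we will lower it. A root gets $R=H-s$. At a split, divide $R$ in proportion to the two terms of (S8). The reliefs of the leaves then sum to $U_s$.

*Step 2: leaves need little relief.* Along a branch, let $H(\tau)$ and $R(\tau)$ belong to its $\tau$-slope, and put $\rho(\tau)=R(\tau)/(H(\tau)-\tau)$. By (S8), $\rho$ is continuous at splits. Between splits, $(\ln\rho)'=1/(H-\tau)$. Since $\rho(s)=1$, we have $\rho\le1$ and
$$\rho(\gamma')\le\exp\Big[-\int_{2\gamma}^{s}\frac{d\tau}{H(\tau)}\Big].\tag{S9}$$

Fix a line $x$ in the leaf. Let $M^+(\tau)$ be the maximum gained to the right of $x$ before a fall of size $\tau$, and let $M^-(\tau)$ be its mirror image. Then $H(\tau)\le M^+(\tau)+M^-(\tau)$.

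Take the dyadic levels $\lambda_j=2^{j+1}\gamma$, $1\le j\le j_*$, up to $n^{1/2-\delta/2}$. By the strong Markov property, we can couple so that $M^\pm(\lambda_j)\le\sum_{i\le j}\lambda_iY_i^\pm$, with independent unit exponentials $Y_i^\pm$. Hence
$$\sum_jH(\lambda_j)/\lambda_j\le2\sum_j(Y_j^++Y_j^-).$$
Here $j_*\asymp\delta\ln n$. For an absolute constant $C_1$, the right side is at most $C_1j_*$ for every $x$, except with probability $n^{-15}$.

By Cauchy–Schwarz, the integral in (S9) is at least $j_*/(2C_1)$. So, for an absolute $\epsilon_0>0$, every leaf has
$$R\le(H-\gamma')\,n^{-\epsilon_0}.$$
We now fix $\epsilon=\min\{\epsilon_0/10,10^{-3}\}$.

*Step 3: crossing a leaf.* Let $T=e^{\gamma'-2e_0}$. Lemma 1(c) gives $F_G(T)\ge\exp[-(H-\gamma')-Ce_0]$. If $H-\gamma'<10e_0$, pay nothing.

Otherwise consider the part of the leaf after $V$ has first risen by $\gamma'$. By Lemma 5 and Step 2, it contains $k=\lceil2R/(\epsilon\Delta\ln n)\rceil$ toll columns relative to the left end. Apply Lemma 4 to a window of height $T$. Its hypothesis holds because the strip before the first toll column has $\alpha\ge\gamma'-e_0$.

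The gap below $\gamma'$ ensures that the $k+1$ black pieces together span fewer than $T$ rows, up to a negligible probability. In both cases, a box of height $3T$ is crossed at the allotted cost with probability at least $\exp[-(H-\gamma'-R)-Ce_0]$.

*Step 4: gluing.* We claim that a node whose subtree has $g$ nodes is crossed, in height $3^ge^{d-2e_0}$ and at the total cost allotted to its leaves, with probability at least
$$\exp[-(H-d-R)-Cge_1].\tag{S10}$$
Step 3 is the base case.

At a split, repeat each child's attempt in independent slabs, up to the height $T=3^{g-1}e^{d-2e_0}$. Because $R_i\le H_i-d$, its success probability becomes at least $\exp[-(H_i-d-R_i)-Cg_ie_1-C]$. Extend each child's crossing across $K$ by Lemma 6, using the independence of disjoint columns. Both extended crossings fit in a box of height $3T$.

In that box, $K$ has a vertical black crossing with probability at least $1/2$, and it joins the two. All three events are increasing. The FKG inequality and (S8) prove (S10).

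Apply the same gluing at level $s$ to the roots and the down-slopes between them. Each root has $H-s-R=0$. So $I$ is crossed in height at most $e^s$ with probability at least $e^{-CNe_1}$. Since $Ne_1\ll s$, repetition up to height $e^{2s}$ succeeds w.o.p. The cost is at most $2U_s/(\epsilon\Delta\ln n)+N$. ∎

**Lemma 7.** *Fix black sites on opposite sides of a strip $I$ of $L$ columns, at depths $0$ and $t\ge0$. There is a random variable $Z$ with $\mathbb EZ\le C\sqrt L/\ln L$ such that, outside an event of probability $O(L^{-2})$, the following holds. If $t\le e^{\alpha^*(I)/2}$, the sites are joined within the strip, at nonnegative depths, at cost at most $Z$.*

*Proof.* For a strip $J$, put $T(J)=e^{2\alpha^*(J)/3}$. Its box of height $T(J)$ has a vertical black crossing w.o.p.

Let $J'\supset J$ have $L'\le4|J|$ columns. Apply Proposition 3 to $J'$ with $s=\sigma\sqrt{L'}/\lambda$, where $\lambda$ is the least positive integer with $4s\le\alpha^*(J)$. By Proposition 2, $\lambda\le\ln L'$ w.o.p., and $\lambda$ has a Gaussian tail in this range. We may thus take a union bound over its values. At each value, $\|U_s\|_2\le C\lambda\sqrt{L'}$. Cauchy–Schwarz shows that $J'$ is crossed in height $T(J)/2$ at a cost whose mean, off the exceptional event, is at most $C\sqrt{L'}/\ln L'$.

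Take nested strips with the first site at their corner, with lengths increasing by factors of four from about $L^{1/4}$ to $L$. Cross the smallest along its first two rows, at cost $O(L^{1/4})$. The horizontal and vertical crossings above then intersect in turn. They join the site to a vertical crossing of $I\times[0,T(I)]$, and their mean costs sum to $O(\sqrt L/\ln L)$.

Do the same from the second site, with rows shifted by $t$. One further horizontal crossing, in rows $[T(I)/2,T(I)]$, joins the two vertical crossings. ∎

## S6. Proof of Theorem 1

The lower bound combines sprinkling [13] with a change of the disorder law in the spirit of Ref. [14].

**Lemma 8.** *Fix a strip $I$ of at most $2n$ columns, a level $\tau$, and $\eta>0$. With probability tending to one:*

(a) *every horizontal crossing of $I\times[0,e^\tau]$ costs at least $(\alpha(I)-\tau-\eta\sqrt n)/(5\Delta\ln n)$;*

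(b) *if $\tau\ge\alpha^*(I)+10\ln n$, every vertical crossing costs more than $n$.*

*Proof.* Replace each $v_x$ by $v_x-n^{-2}$, and mark the new quantities with a prime. The law of the environment changes by $O(1/n)$ in total variation. Since $\alpha'\le\alpha$ and $\alpha/\sqrt n$ is tight, $\alpha-\alpha'=o(\sqrt n)$ in probability.

The new configuration is obtained by turning each white diagonal black, independently, with probability at least $p_xn^{-2}/2$. With probability tending to one, this exceeds $n^{-5\Delta}$ in every column. Hence, given the environment,
$$n^{-5\Delta k}\,\mathbb P(\text{some crossing costs at most }k)\le F_I'(e^\tau)\le Ce^{\tau-\alpha'},$$
which proves (a).

For (b), the box contains $cn^{10}$ disjoint slabs, each with a horizontal white crossing with probability at least $1/2$. A vertical path pays for each such crossing. ∎

*Lower bounds.* Consider the event
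$$\operatorname{down}_{[-r,r]}B<\tfrac14\sigma\sqrt r,\qquad\operatorname{up}_{[-r,0]}B>\sigma\sqrt r,\qquad\operatorname{up}_{[0,r]}B>\sigma\sqrt r .$$
Its probability is positive and independent of $r$. Brownian scaling is mixing. So, with probability as close to one as we wish, the event holds for one of a fixed finite number of scales $r=2^{-j}n$.

By Proposition 2 and Lemma 8, leaving the box $[-r,r]\times[0,e^{\sigma\sqrt r/2}]$ from the origin then costs at least $c\sqrt r/\ln n$. Taking $n=\ell/2$ bounds $S(\ell)$ from below in probability, and hence in mean. Taking $n=(\ln t/\sigma)^2$ bounds $S(t)$.

*Upper bounds.* Lemma 7 joins the endpoints of the interval. On its exceptional event, use $S(\ell)\le\ell$. This gives $\overline{S(\ell)}\le C\sqrt\ell/\ln\ell$, and hence the bound in probability.

For $S(t)$, take $L$ to be a large multiple of $(\ln t)^2$. Then $T([0,L])\ge t$ with probability as close to one as we wish. The chain of crossings in Lemma 7 reaches the initial time, at a cost of order $\sqrt L/\ln L$. ∎

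Lemma 1 and Proposition 2 also show that the waiting time $t_*$ for a free crossing of $L$ columns satisfies $\ln t_*/\sqrt L\to\operatorname{up}_{[0,1]}B$ in distribution. Thus the time scale has no logarithmic correction.

## S7. Proof of Theorem 2

Minimal cuts satisfy $\mathcal I_3\le0$ by the cut-and-paste argument of Ref. [15]. Theorem 1 and subadditivity give $-\overline{\mathcal I_3}\le C\sqrt L/\ln L$. It remains to prove the probability bound.

Put $n=L/4$, $u=\sigma\sqrt n$ and $\mu=\sqrt n/\ln n$. We choose small constants $h$, $\vartheta$ and $\eta_0$ below, in that order.

*Step 1: a barrier with a stable cost.* Let $\eta_j=\eta_0\vartheta^j$ for $0\le j\le j_*$. Let $X_j$ be the least cost of crossing $G_j=[\eta_jn,(1-\eta_j)n]$ in height $\exp(hu\sqrt{\eta_j})$. Then $X_j$ increases with $j$.

Put $s=hu\sqrt{\eta_{j_*}}/2$. With probability bounded below, $B$ stays within $s/10$ of a straight line rising by $u$ across the quarter, and $U_s\le2u$. On this event, Proposition 3 and Lemma 8 give, with high probability,
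$$c\mu\le X_0\le\dots\le X_{j_*}\le C\mu .$$
Here $c$ and $C$ do not depend on $h,\vartheta,\eta_0$ or $j_*$.

Divide this range into finitely many bins $[m,1.1m]$, and take $j_*$ larger than their number. Two consecutive $X_j$ must share a bin. So there are a deterministic $j\ge1$ and $m\ge c\mu$ for which the following event has probability bounded below. Writing $\tau_-=hu\sqrt{\eta_j}$ and $\tau_+=\tau_-/\sqrt\vartheta$:

- $\alpha^*(G_j)\le\tau_-$;
- $G_j$ is crossed in height $e^{\tau_-}$ at cost at most $1.1m$;
- every crossing of $G_j$ in height $e^{\tau_+}$ costs at least $m$.

This event depends only on the columns of $G_j$.

*Step 2: the ends of a quarter.* The two remaining strips have $\eta_jn$ columns each and are independent of $G_j$. For small $h$, and then small $\vartheta$, both satisfy $2\tau_-\le\alpha^*\le\tau_+/10$ with probability at least $3/4$.

By Lemma 7 and Markov's inequality, with probability at least $1/2$ they also join the cheap crossing to the quarter's endpoints at an additional cost at most $C\sqrt{\eta_0}\,\mu$. Choose $\eta_0$ so that this is below $0.1m$. Then $S(Q_i)\le1.2m$.

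*Step 3: the ring.* The quarters are independent, so all four have these properties with probability bounded below. By Proposition 2, any two adjacent quarters then have $\alpha^*\le\tau_+/2$, apart from an event of vanishing probability.

Follow a path from an endpoint of a quarter until it first reaches the line through a neighboring endpoint. By Lemma 8(b), it either costs more than $n$ or stays within depth $e^{\tau_+}$. In the second case it crosses a copy of $G_j$ and costs at least $m$.

So paths between neighboring endpoints cost at least $m$. Applying the same argument from both ends, paths between opposite endpoints cost at least $2m$. Therefore $S(Q_1Q_2)$, $S(Q_2Q_3)$ and $S(Q_1Q_3)$ are all at least $2m$, and
$$\mathcal I_3\le4.8m-6m=-1.2m\le-c\,\frac{\sqrt L}{\ln L}$$
with probability bounded below. ∎
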